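\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ccP}{\mathscr P}
\newcommand{\ccE}{\mathscr E}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
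\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\overline{\partial}}
\newcommand{\sk}{\mathsf k}
\newcommand{\sv}{\mathsf v}
\newcommand{\Ko}{\mathring K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\allowdisplaybreaks

\title[Lichnerowicz's viscous fluids]{On the Cauchy problem for Lichnerowicz's relativistic viscous fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Einstein's equations coupled to Lichnerowicz's viscous fluid, without assuming that the fluid is incompressible or irrotational. We prove that solutions exist in Sobolev spaces whenever the initial velocity is normal to the initial hypersurface and the data satisfy the second law of thermodynamics and the strict null energy condition. We then prove that the general Cauchy problem is not well-posed. For slightly tilted data existence fails in every non-analytic Gevrey class, and for normal data the domain of dependence property fails. We also show that zero vorticity is not propagated, so the existence theorem previously stated for incompressible irrotational fluids does not hold as stated. Its uniqueness and causality assertions are proved for solutions with finitely many derivatives.
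\end{abstract}

\maketitle

\section{Introduction.\label{intro}}

Viscosity enters the modeling of neutron stars, of heavy-ion collisions, and of the early universe. A relativistic theory of it should determine the future from initial data, and should do so causally. The earliest proposal, due to Eckart \cite{Eckart}, does not meet these requirements \cite{Pichon,HL}. Two later families of theories do meet them, under suitable conditions on their coefficients: the first-order theories of \cite{BDN1,BDN2}, and theories of Israel-Stewart type \cite{CSBDN}. See \cite{Review} for a survey.

We are concerned with another proposal, for which the question has remained open. It is due to Lichnerowicz \cite{Lich}, and in the form given to it by Pichon \cite{Pichon} it reads\footnote{Our signature is $(-+++)$. The opposite one is used in \cite{D}, which accounts for the different signs.}
\begin{gather}
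T_{\al\be}=(p+\varrho)u_\al u_\be+pg_{\al\be}-\kappa\,\pi_{\al\be}\nabla_\mu C^\mu
-\vartheta\,\pi_\al^\nu\pi_\be^\mu(\nabla_\nu C_\mu+\nabla_\mu C_\nu).
\label{T}
\end{gather}
Here $u$ is the four-velocity, $\pi_{\al\be}=g_{\al\be}+u_\al u_\be$, the constants $\kappa$ and $\vartheta$ are the viscosities, and $C=Fu$ is the dynamic velocity. The energy density is a given function $\varrho=\ccP(r,s)$ of the rest mass density $r$ and the specific entropy $s$. By the first law of thermodynamics, the index $F$, the temperature $\theta$, the pressure $p$ and the sound speed $c_s$ are
\[
F=\pa_r\ccP,\qquad r\theta=\pa_s\ccP,\qquad p=rF-\varrho,\qquad c_s^2=rF_r/F .
\]
The fluid is said to be incompressible if $\nabla_\mu C^\mu=0$, and irrotational if $\Om=dC^\flat$ vanishes. The equations of motion are
\begin{gather}
R_{\al\be}-\tfrac12Rg_{\al\be}=T_{\al\be},\qquad \nabla^\al T_{\al\be}=0,\qquad
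\nabla_\al(ru^\al)=0,\qquad u^\al u_\al=-1 .
\label{ENS}
\end{gather}
Following \cite{D}, we refer to \eqref{T}-\eqref{ENS} as the Einstein-Navier-Stokes system.

\medskip
\noindent\textbf{Assumption.} Throughout, $\vartheta>0$ and $\kappa\geq0$. The function $\ccP$ is smooth on an open set of states with $r>0$, on which $\varrho,F,\theta>0$ and $0<c_s^2\leq1$.
\medskip

The analytic Cauchy problem was treated by Pichon \cite{Pichon}. Disconzi \cite[Theorem 1.2]{D} stated existence, uniqueness and the domain of dependence property for incompressible irrotational fluids, in Gevrey classes of index $\sigma<2$. Czubak and Disconzi \cite{CD} kept incompressibility and replaced $\Om=0$ by a prescribed evolution law for $\Om$, with $\sigma<24/23$. Irrotational fluids with bulk viscosity alone were considered in \cite{DKS}. The problem raised in \cite{D,CD} is to remove all these restrictions, that is, to show that \eqref{ENS} is causal and well-posed in Sobolev spaces. We shall prove an existence theorem in Sobolev spaces for the full system, and then show that the general statement is false.

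We need some notation. Let $K$ be the symmetric part of $\pi_\al^\nu\pi_\be^\mu\nabla_\nu u_\mu$, with trace $\Theta$ and trace-free part $\Ko$. Put
\[
\eta=\vartheta F,\qquad \zeta=\tfrac23\eta+\kappa F(1-c_s^2)>0,\qquad b=\frac{\kappa F_s}{r\theta}.
\]
We show in section \ref{system_section} that every solution has $b\Theta\neq1$ and
\begin{gather}
T=\varrho\,u\otimes u+S,\qquad S=(p-\Pi)\pi-2\eta\Ko,\qquad
\Pi=\frac{\zeta\Theta+2b\eta|\Ko|^2}{1-b\Theta},
\label{stress}
\end{gather}
and that the second law $u^\al\pa_\al s\geq0$ holds exactly when $b\Theta<1$.

As in \cite{D}, an initial data set is a collection $\cI=(\Si,g_0,\sk,\sv,s_0,r_0)$. Here $\Si$ is a closed, connected, orientable three-manifold, $g_0$ and $\sk$ are its first and second fundamental forms, and $\sv$ is the part of $u$ tangent to $\Si$. Einstein's constraint equations are required to hold for some value of the normal derivative of $u$. If $\sv=0$, then $K=\sk$ on $\Si$, the stress \eqref{stress} is a function $S_0$ of the data, and the constraints take the usual form
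\begin{gather}
R(g_0)-|\sk|^2+(\tr\sk)^2=2\varrho,\qquad \dive\sk=d\tr\sk .
\label{constraints}
\end{gather}

\begin{definition}
An initial data set is \emph{admissible} if $\sv=0$, $b\tr\sk<1$, and $\varrho g_0+S_0$ is positive definite.
\end{definition}

The last condition is the strict null energy condition for $T$. When $\kappa=0$, admissibility means that $\sv=0$ and $2\vartheta\sk<r_0g_0$. Data with $\sv=0$ and $\sk=0$ are always admissible. A development of $\cI$ is a solution of \eqref{ENS} on a future collar of $\Si$ that induces $\cI$. Our main result is the following.

\begin{theorem}\label{existence}
Let $m\geq6$ be an integer, and let $\cI$ be an admissible initial data set with $g_0\in H^{3m+5}(\Si)$ and $\sk,s_0,r_0\in H^{3m+4}(\Si)$. Then, for some $T>0$, $\cI$ has a globally hyperbolic development on $M=[0,T]\times\Si$ with $g\in H^{m+1}(M)$ and $u,s,r\in H^m(M)$.
\end{theorem}

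In the next two theorems, developments are understood to be of class $C^{20}$. This number has not been optimized. Suppose that two data sets on $\Si$ coincide on an open set $\cU$, and let $M$ and $M'$ be developments of them. We say that $M$ \emph{agrees with $M'$ over $\cU$} if the part of the future domain of dependence $D_g(\cU)\subset M$ lying in some neighborhood of $\Si$ embeds in $M'$, by a map that is the identity on $\cU$ and preserves $(g,u,s,r)$. The domain of dependence property of \cite{D} requires at least this much.

Our counterexamples are small perturbations of a flat Friedmann solution
\begin{gather}
\hat g=-dt^2+a(t)^2dx^2,\qquad \hat u=\pa_t,\qquad x\in\TT^3=(\RR/2\pi\mathbb Z)^3,\qquad a(0)=1,
\label{FLRW}
\end{gather}
with admissible data. By \eqref{stress}, any contracting solution of this form with $b\Theta<1$ will do. Such solutions exist for every equation of state if $\kappa$ is zero or small, and for every $\kappa$ if $F_s\geq0$ at some state, as happens for an ideal gas.

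\begin{theorem}\label{illposed}
Let $\hat\cI$ be the data at $t=0$ of a solution \eqref{FLRW}, and assume that $\hat\cI$ is admissible.
\begin{enumerate}
\item[(i)] Every $C^\infty$ neighborhood of $\hat\cI$ contains a smooth initial data set that has no development.
\item[(ii)] Every $C^\infty$ neighborhood of $\hat\cI$ contains a smooth admissible data set that equals $\hat\cI$ on an open set $\cU$, and none of whose developments agrees with \eqref{FLRW} over $\cU$.
\item[(iii)] $\hat\cI$ has a globally hyperbolic development that cannot be embedded, as a development, in the solution \eqref{FLRW}.
\end{enumerate}
If $\ccP$ is analytic, the data in {\rm(i)} and {\rm(ii)} belong to every Gevrey class of index $\sigma>1$.
\end{theorem}

Thus the hypothesis $\sv=0$ cannot be dropped from Theorem \ref{existence}, nor replaced by smallness of $\sv$. The obstruction in (i) is located where $\Si$ is non-characteristic, so that the Cauchy-Kovalevskaya theorem would apply there to analytic data. Hence the Gevrey index in (i) is optimal. Our last theorem concerns the setting of \cite{D}.

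\begin{theorem}\label{irrotational}
\begin{enumerate}
\item[(i)] There is a smooth admissible data set on $S^3$, analytic if $\ccP$ is, with the following property. In each of its developments $\Om=0$ and $\nabla_\mu C^\mu=0$ along $\Si$, but $u^\flat\wedge du^\flat$ does not vanish identically in any neighborhood of $\Si$.
\item[(ii)] If an admissible data set has an irrotational development, then all its developments, irrotational or not, agree with that one over $\Si$.
\item[(iii)] If two data sets, with $\sv$ arbitrary, coincide on $\cU$, then any two incompressible irrotational developments of them agree over $\cU$.
\end{enumerate}
\end{theorem}

Part (i) contradicts the existence assertion of \cite[Theorem 1.2]{D}. The viscous term used there is a multiple of $\pi_\al^\nu\pi_\be^\mu\nabla_\nu C_\mu$. Einstein's equations force it to be symmetric, so a solution would solve \eqref{ENS} with $\kappa=0$ and have $u^\flat\wedge du^\flat=0$. The argument in \cite{D} solves a hyperbolic system that follows from the overdetermined one. To return to the original equations one needs the condition $\Om=0$ to be propagated, and it is not. Parts (ii) and (iii) recover the remaining assertions of that theorem near $\Si$, without Gevrey regularity.

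Some comments on these results are in order. For $\ccP=\frac12r^2+f(s)$ one has $C=ru$, so all solutions are incompressible. Theorem \ref{existence} then gives non-analytic solutions of the incompressible system with no condition on the vorticity, whose existence was left open in \cite{CD}. The proofs of Theorems \ref{existence} and \ref{illposed} use only \eqref{stress} with $\eta,\zeta>0$. They therefore apply to Eckart's tensor without heat conduction, for which $b=0$.

Theorem \ref{existence} has limitations. It loses derivatives, and our $T$ depends on $m$. We do not prove that the null energy condition is necessary. Nor do we decide whether two developments of admissible data must agree near $\Si$ when vorticity forms.

The equation for $u$ is parabolic in the rest spaces of the fluid. The linear consequences of this are known: the diffusion equation is well-posed from a comoving hypersurface and ill-posed from a tilted one \cite{HL,KL,Gavassino}. Kost\"adt and Liu \cite{KL} also observed that comoving hypersurfaces do not exist in a rotating fluid, and left that case open. This is the main difficulty in Theorem \ref{existence}, since Theorem \ref{irrotational}(i) shows that rotation may set in at once. We therefore do not evolve in time. We solve in space-time, writing the equations as a symmetric positive system in the sense of Friedrichs \cite{Friedrichs} (compare \cite{KN}), and using a Galerkin argument due to Kato \cite{Kato}.

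The superposition of small bumps in the proof of Theorem \ref{illposed} is a classical device of the Lax-Mizohata theory. For general nonlinear systems, non-existence for data of finite regularity and instability in Gevrey classes are studied in \cite{Metivier,NT,Morisse}. To obtain non-existence for Gevrey data we add a Carleman estimate, treating the Lam\'e operator through the divergence and a second large parameter as in \cite{EINT}.

In section \ref{system_section} we derive the symmetric system, and in section \ref{data_section} we discuss its characteristics and Cauchy data. Theorems \ref{existence}, \ref{illposed} and \ref{irrotational} are proved in sections \ref{existence_section}, \ref{illposed_section} and \ref{irrotational_section}, respectively. The Carleman inequality is proved in the appendix.

\medskip
\noindent\textbf{Convention.} Greek indices are space-time indices, Latin indices are spatial, and repeated indices are summed. A dot denotes $\nabla_u$. The symbols $D$ and $\dive$ denote the covariant derivative and the divergence projected on $u^\perp$. In estimates, $c$ and $C$ are positive constants that may change from line to line.

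\section{A symmetric system of equations.\label{system_section}}

\subsection{The stress.}
Since $\pi u=0$, the last term of \eqref{T} is $-2\eta K$. So $T$ and $S$ have the form \eqref{stress}, with $\Pi=\kappa\nabla_\mu C^\mu+\frac23\eta\Theta$. The conservation laws in \eqref{ENS} are then equivalent to
\begin{gather}
\dot r=-r\Theta,\qquad r\theta\dot s=\Pi\Theta+2\eta|\Ko|^2,
\label{transport}\\
\varrho\dot u+S\dot u+\dive S=0 .
\label{momentum}
\end{gather}
From $\nabla_\mu C^\mu=F\Theta+F_r\dot r+F_s\dot s$ and \eqref{transport} we get
\[
(1-b\Theta)\Pi=\zeta\Theta+2b\eta|\Ko|^2 .
\]
If $b\Theta=1$, multiplication by $\Theta$ gives $\zeta\Theta^2+2\eta|\Ko|^2=0$, which is impossible. This proves \eqref{stress}. It also gives $r\theta\dot s=(\zeta\Theta^2+2\eta|\Ko|^2)/(1-b\Theta)$, whence the statement about the second law. Conversely, if $\Pi$ is defined by \eqref{stress} and \eqref{transport} holds, the same computation shows that $\Pi=\kappa\nabla_\mu C^\mu+\frac23\eta\Theta$.

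From now on $S$ is the function of $(\pi,r,s,K)$ given by \eqref{stress}. Although it is nonlinear in $K$, it is strictly monotone.

\begin{lemma}\label{monotone}
If $b\Theta\neq1$, the derivative $S'$ of $S$ with respect to $K$ satisfies $-\langle S'Z,Z\rangle>0$ for every symmetric tensor $Z\neq0$ on $u^\perp$.
\end{lemma}

\begin{proof}
Differentiating \eqref{stress},
\begin{align*}
-\langle S'Z,Z\rangle&=2\eta|\mathring Z|^2+\frac{4b\eta\tr Z\,\langle\Ko,\mathring Z\rangle}{1-b\Theta}
+\frac{\zeta+2b^2\eta|\Ko|^2}{(1-b\Theta)^2}(\tr Z)^2\\
&=2\eta\Big|\mathring Z+\frac{b\tr Z}{1-b\Theta}\Ko\Big|^2+\frac{\zeta(\tr Z)^2}{(1-b\Theta)^2}.\qedhere
\end{align*}
\end{proof}

\subsection{The reduced equations.\label{reduced_section}}
We work on $\RR\times\Si$. Let $\pa_0=\pa_t$, and let $\pa_1,\pa_2,\pa_3$ be a global frame on $\Si$, with $[\pa_k,\pa_l]=c_{kl}^j\pa_j$. On $\TT^3$ we take the coordinate frame.

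Fix a Lorentzian metric $\hat g$. The wave gauge is the condition that $\Gamma^\la=g^{\mu\nu}(\Gamma_{\mu\nu}^\la-\hat\Gamma^\la_{\mu\nu})$ vanish. The reduced Einstein equations are obtained by replacing the Ricci tensor with $R_{\al\be}-\nabla_{(\al}\Gamma_{\be)}$. We use two standard facts \cite[Chapter VI]{CB}.

First, a solution of the reduced equations with $\nabla^\al T_{\al\be}=0$ solves Einstein's equations, provided that the constraints and $\Gamma=0$ hold on $\Si$. Second, any development can be put in wave gauge near $\Si$ by solving a wave map equation. One may prescribe the lapse and shift on $\Si$, and then $g$ and $\pa g$ on $\Si$ are determined locally by $g_0$ and $\sk$. If $\hat g$ is smooth, a $C^{20}$ development is still of class $C^{15}$ after this change of coordinates.

We parametrize the velocity by a time-dependent one-form $v$ on $\Si$, and set
\[
u^\flat=-N(dt-v),\qquad X_i=\pa_i+v_i\pa_t,\qquad h_{ij}=g(X_i,X_j),\qquad P_{ij}=X_iv_j ,
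\]
where $N>0$ is fixed by $u^\al u_\al=-1$. The $X_i$ span $u^\perp$, and $u-N^{-1}\pa_t$ is a combination of them. The unknowns will be
\[
U=(Y,v,P),\qquad Y=(g,\pa g,r,s),
\]
and $P_k\in\RR^3$ denotes the vector $(P_{kj})_j$. For any vector $Z$ we have $(\nabla_Zu^\flat)(X_i)=-u^\flat(\nabla_ZX_i)$, which equals $N\,Zv_i$ plus connection terms. Hence
\begin{gather}
K(X_i,X_j)=\tfrac N2(P_{ij}+P_{ji})+B_{ij}(x,Y,v),\qquad \dot u^\flat(X_i)=\pa_tv_i+B_i(x,U).
\label{K_frame}
\end{gather}
Here and below, $B$ stands for smooth functions whose form is irrelevant. In particular, $T$ is a function of $(x,U)$. We call a value of $U$ admissible if $v=P=0$, $dt$ and $\pa_t$ are timelike, $b\Theta<1$, and $\varrho h+S>0$.

\begin{proposition}\label{reduced}
In a neighborhood of any compact set of admissible values, the reduced Einstein equations together with \eqref{transport} and \eqref{momentum} can be written as
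\begin{subequations}\label{system}
\begin{gather}
\cA^\al\pa_\al Y=\cF,\label{system_Y}\\
A\,\pa_tv-\cV^{kl}X_kP_l-E^kX_kY=B,\label{system_v}\\
P_k=X_kv.\label{system_P}
\end{gather}
\end{subequations}
The coefficients are smooth functions of $(t,x,U)$. The matrices $\cA^\al$ and $A$ are symmetric, $\cA^0$ and $A$ are positive definite, and the $3\times3$ matrices $\cV^{kl}$ satisfy
\begin{gather}
Q_k\cdot\cV^{kl}Q_l\geq c\,|Q|^2\qquad\text{for all }Q_1,Q_2,Q_3\in\RR^3 .
\label{Legendre}
\end{gather}
\end{proposition}

\begin{proof}
The reduced Einstein equations are wave equations for $g$ whose right side is a function of $(t,x,U)$. We write them as a symmetric hyperbolic system for $(g,\pa g)$ as in \cite{FM}. Together with \eqref{transport}, this gives \eqref{system_Y}.

Since $\nabla_{X_k}X_l$ is a function of $(x,U)$, equations \eqref{momentum} and \eqref{K_frame} give
\begin{gather}
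A^{ij}\pa_tv_j+h^{ij}h^{kl}X_k\big(S(X_l,X_j)\big)=B^i,\qquad A^{ij}=\varrho h^{ij}+S^{ij}.
\label{momentum_frame}
\end{gather}
By the chain rule this has the form \eqref{system_v}, with coefficients $\cV_0^{kl}$ satisfying $Q_k\cdot\cV_0^{kl}Q_l=-N\langle S'Q^s,Q^s\rangle$. Here $Q^s$ and $Q^a$ are the symmetric and antisymmetric parts of $Q=(Q_{ki})$. By Lemma \ref{monotone}, this form controls $Q^s$.

To control $Q^a$, consider $(\cV_1^{kl})^{ij}=h^{ki}h^{lj}-h^{kj}h^{li}$. Its quadratic form is $(\tr Q)^2-|Q^s|^2+|Q^a|^2$, so $\cV_0+\de\cV_1$ satisfies \eqref{Legendre} for small $\de>0$. On the other hand,
\begin{gather*}
(\cV_1^{kl}X_kP_l)^i=h^{ki}h^{lj}[X_k,X_l]v_j=J^{ij}\pa_tv_j+B^i,\\
J^{ij}=h^{ki}h^{lj}(P_{kl}-P_{lk}-c_{kl}^nv_n).
\end{gather*}
We may therefore replace $\cV_0$ by $\cV_0+\de\cV_1$, if we also replace $A$ by $A+\de J$. Now multiply the equation by $A(A+\de J)^{-1}$, which restores the symmetric coefficient $A$. This factor is the identity where $v=P=0$, so \eqref{Legendre} persists in a neighborhood of such values.
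\end{proof}

\subsection{The symmetric form.}
By \eqref{Legendre}, system \eqref{system} is equivalent to $\ccE(U)=0$, where $\ccE$ has the three rows
\begin{gather}
\begin{split}
&\cA^\al\pa_\al Y-\cF+(E^k)^T(P_k-X_kv),\\
&A\,\pa_tv-\cV^{kl}X_kP_l-E^kX_kY-B,\\
&(\cV^{kl})^T(P_k-X_kv),\qquad l=1,2,3.
\end{split}
\label{symmetric}
\end{gather}
Its principal part is $\cH^\al\pa_\al+\cJ^kX_k$, where
\[
\cH^0=\operatorname{diag}(\cA^0,A,0),\qquad \cH^i=\operatorname{diag}(\cA^i,0,0),
\]
and $\cJ^k$ is the symmetric matrix with quadratic form
\begin{gather}
(y,w,z)\mapsto-2\,w\cdot(\cV^{kl}z_l+E^ky).
\label{J}
\end{gather}
What matters is that every term of \eqref{J} contains a factor of $w$.

\section{Characteristics and Cauchy data.\label{data_section}}

\subsection{Characteristics.\label{char_section}}
Regard \eqref{system} as a system of first order in $Y$ and second order in $v$. Let $\{\rho=0\}$ be a hypersurface with $\cA^\al\pa_\al\rho>0$, and put $\xi_k=X_k\rho$. The coefficient of the second transversal derivative of $v$ in \eqref{system_v} is $-\xi_k\xi_l\cV^{kl}$. It is invertible exactly when $\xi\neq0$, that is, when $u$ is not normal to the hypersurface.

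In that case we can differentiate \eqref{system_Y} and \eqref{system_v} alternately. This expresses each derivative of $U$ on the hypersurface as a smooth function of finitely many tangential derivatives of $Y$, $v$ and $\pa v$.

\subsection{Cauchy data for an admissible data set.\label{formal_section}}
Let $\cI$ be as in Theorem \ref{existence}. At $t=0$ we set $g=-dt^2+g_0$, $\pa_tg_{ij}=2\sk_{ij}$ and $v=0$, and we determine $\pa_tg_{0\al}$ from $\Gamma=0$. Then $P=0$ as well, the initial values of $U$ are admissible, and $Y\in H^{3m+4}(\Si)$. The hypersurface $\Si$ is characteristic, but the Taylor series is still determined.

\begin{lemma}\label{formal}
There are polynomials $Y_*,v_*$ in $t$, with coefficients in $C^{m+2}(\Si)$ and with these initial values, such that $U_*=(Y_*,v_*,P_*)$ satisfies
\[
\ccE(U_*)=t^mR,\qquad R\in C^m,
\]
near $t=0$, where $P_{*k}=\pa_kv_*+v_{*k}\pa_tv_*$. The Taylor coefficients of any solution at a point of $\Si$ are determined by the data near that point.
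\end{lemma}

\begin{proof}
Since $v=0$ at $t=0$, the coefficient of $t^j$ in $X_kf=\pa_kf+v_k\pa_tf$ involves only the coefficients of $f$ and $v$ of order at most $j$. Solve \eqref{system_Y} and \eqref{system_v} for $\pa_tY$ and $\pa_tv$. This expresses the coefficients of order $j+1$ through those of order at most $j$ and at most two of their spatial derivatives. So the coefficients of order $j$ lie in $H^{3m+4-2j}$. We stop at $j=m$, and use $H^{m+4}(\Si)\subset C^{m+2}(\Si)$ and Taylor's formula.
\end{proof}

\subsection{Comparison with a solution that has $v=0$.}

\begin{lemma}\label{energy}
Let $U$ and $U_0$ be $C^1$ solutions of \eqref{system} on $[0,T]\times\Si$, with values in a compact subset of the neighborhood of Proposition \ref{reduced}. Suppose that $U_0$ has $v\equiv0$, and write $W=U-U_0=(y,w,z)$. Then
\[
\|W\|_{L^2([0,T]\times\Si)}\leq C\|(y,w)|_{t=0}\|_{L^2(\Si)},
\]
where $C$ depends only on $T$, on the compact set, and on the $C^1$ norms of $U$ and $U_0$.
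\end{lemma}

\begin{proof}
Subtract the equations and freeze the coefficients at $U_0$. This gives
\begin{gather}
\begin{split}
&\cA^\al(U_0)\pa_\al y=O(|W|),\qquad z_k=\pa_kw+w_k\pa_tw,\\
&A(U_0)\pa_tw-\cV^{kl}(U_0)\pa_kz_l-E^k(U_0)\pa_ky=O(|W|).
\end{split}
\label{difference}
\end{gather}
Multiply the two evolution equations by $y$ and $w$, integrate by parts on $\Si$, and use $\pa_kw=z_k+O(|w|)$ and \eqref{Legendre}. We obtain
\[
\frac d{dt}\int_\Si(y\cdot\cA^0y+w\cdot Aw)+c\int_\Si|z|^2\leq C\int_\Si(|y|^2+|w|^2),
\]
and Gronwall's inequality applies.
\end{proof}

\section{Proof of Theorem \ref{existence}.\label{existence_section}}

\subsection{An equation on $\RR\times\Si$.}
We look for $U=U_*+W$, with $U_*$ as in Lemma \ref{formal}. By Taylor's formula, $\ccE(U)=0$ takes the form
\begin{gather}
\cH^\al\pa_\al W+\cJ^k(\pa_k+v_k\pa_t)W+\cD W=-t^mR .
\label{W_eq}
\end{gather}
Here $\cH^\al$, $\cJ^k$ and $v$ are evaluated at $U_*+W$. The matrix $\cD=\cD(t,x,W)$ is of class $C^m$ in $(t,x)$, together with all its derivatives in $W$. For $W=(y,w,z)$ we have
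\[
P_k-X_kv=z_k-X_kw-w_k\pa_tv_* .
\]
So we can take the block of $\cD$ that maps $z$ to the third row to be $z\mapsto((\cV^{kl})^Tz_k)_l$. This block is positive by \eqref{Legendre}.

Fix $\chi\in C_c^\infty(\RR)$ with $\chi=1$ on $[-1,1]$. Let $\ga$ be large and $\ep$ small. For an unknown $V(\tau,x)$ on $\RR\times\Si$, consider the equation $\cL(V)=f$, where
\begin{gather}
\begin{split}
\cL(V)&=\ep^{-1}(\cH^0+v_k\cJ^k)(\pa_\tau+\ga)V+(\cH^k+\cJ^k)\pa_kV+\cD V,\\
f&=-\mathbf 1_{\{\tau>0\}}\,\chi(\tau)e^{-\ga\tau}(\ep\tau)^mR(\ep\tau,x),
\end{split}
\label{modified}
\end{gather}
and all coefficients are evaluated at
\[
t=\ep\tau\chi(\tau),\qquad W=\chi(\tau)e^{\ga\tau}V .
\]
For $0\leq\tau\leq1$ this is \eqref{W_eq}. Note that $f\in H^m(\RR\times\Si)$, with norm at most $C_\ga\ep^m$. In the rest of this section we write $V=(y,w,z)$ and $V'=(y,w)$.

\subsection{Coercivity.}
On $H^m(\RR\times\Si)$ we use the inner product
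\[
\langle V_1,V_2\rangle=\sum_{|I|\leq m}\mu^{2|I|}\int\pa^IV_1\cdot\pa^IV_2 ,
\]
with norm $\|\cdot\|$, where $\pa^I$ runs over the words in $\pa_\tau,\pa_1,\pa_2,\pa_3$. We shall choose first $\mu\in(0,1)$, then $\ga$, and then $\ep$.

Let $V\in C_c^\infty$ with $\|V\|\leq\ep^2$. For small $\ep$ this implies $\|W\|_{H^m}\leq\ep$. Each of $\cH^\al$, $\cJ^k$, $\cD$ is then the sum of its value at $W=0$, which is bounded in $C^m$, and a term that is $O(\ep)$ in $H^m$. Moreover, since $v_*$ vanishes at $t=0$,
\begin{gather}
\ep^{-1}v=\ep^{-1}v_*(\ep\tau\chi,x)+\ep^{-1}\chi e^{\ga\tau}w\quad\text{is bounded in }C^m+H^m .
\label{small_tilt}
\end{gather}
This is where the hypothesis $\sv=0$ is used. None of these bounds depends on $\mu$, $\ga$ or $\ep$.

Since $m>3$, multiplication by a function $q$ bounded in $C^m+H^m$ is bounded on $H^m$, and so is $[\pa^I,q]\pa:H^m\to L^2$ for $|I|\leq m$. If $q$ is a symmetric matrix and $\pa$ is one of our four vector fields, integration by parts therefore gives $|\langle q\,\pa V,V\rangle|\leq C\|V\|^2$. Applying this block by block, and using \eqref{J} and \eqref{small_tilt}, we get
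\begin{gather*}
|\langle\cH^0\pa_\tau V,V\rangle|+|\langle\cH^k\pa_kV,V\rangle|\leq C\|V'\|^2,\\
|\langle\cJ^k\pa_kV,V\rangle|+|\langle\ep^{-1}v_k\cJ^k(\pa_\tau+\ga)V,V\rangle|\leq C(1+\ga)\|w\|\,\|V\| .
\end{gather*}
If $q$ is bounded in $C^m$, then $\mu^{|I|}\|[\pa^I,q]V\|_{L^2}\leq C\mu\|V\|$, with $C$ independent of $\mu$. So, after fixing $\mu$ small, we have for small $\ep$
\[
\langle\cH^0V,V\rangle\geq c\|V'\|^2,\qquad \langle\cD V,V\rangle\geq c\|z\|^2-C\|V'\|\,\|V\| .
\]
Altogether, with $c$ and $C$ independent of $\ga$ and $\ep$,
\[
\langle\cL(V),V\rangle\geq\frac{c\ga-C}{\ep}\|V'\|^2+c\|z\|^2-C(1+\ga)\|V'\|\,\|V\| .
\]
Choose $\ga$ with $c\ga-C\geq1$, and then $\ep$ so small that the last term is absorbed. We conclude that
\begin{gather}
\langle\cL(V),V\rangle\geq c\|V\|^2 .
\label{coercive}
\end{gather}
The same computation applies with the $L^2$ product in place of $\langle\cdot,\cdot\rangle$. We choose $\ga$ and $\ep$ so that both versions hold.

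\subsection{Solution of the modified equation.}
For small $\ep$, \eqref{coercive} and $\|f\|\leq C_\ga\ep^m$ give $\langle\cL(V)-f,V\rangle>0$ whenever $V\in C_c^\infty$ and $\|V\|=\ep^2$.

Let $\mathcal X_1\subset\mathcal X_2\subset\cdots$ be finite-dimensional subspaces of $C_c^\infty$ whose union is dense in $H^{2m}$. By Brouwer's theorem there are $V_n\in\mathcal X_n$ with $\|V_n\|\leq\ep^2$ and
\[
0=\langle\cL(V_n)-f,\phi\rangle=\int(\cL(V_n)-f)\cdot\Lambda\phi\qquad\text{for all }\phi\in\mathcal X_n ,
\]
where $\Lambda=\sum\mu^{2|I|}(\pa^I)^*\pa^I$. A subsequence converges weakly in $H^m$, and in $C^1$ on compact sets, to some $V$ with $\|V\|\leq\ep^2$. Hence $\cL(V)-f\in L^2$ is orthogonal to $\Lambda H^{2m}$. But $\Lambda:H^{2m}\to L^2$ is onto, by the Lax-Milgram lemma and elliptic regularity. So $\cL(V)=f$.

\subsection{The initial condition.}
Multiply the equation by $V$ and integrate over $\{\tau<0\}$, where $f=0$. The $L^2$ version of \eqref{coercive}, now with a boundary term, gives
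\[
\frac1{2\ep}\int_{\tau=0}V\cdot(\cH^0+v_k\cJ^k)V+c\int_{\tau<0}|V|^2\leq0 .
\]
At $\tau=0$ we have $v_*=0$, and hence $v=w$. By \eqref{J}, the first integrand is at least $c|V'|^2-C|w|^2|V|$. This is non-negative because $V$ is uniformly small. Therefore $V=0$ for $\tau\leq0$.

It follows that $U=U_*+W$ is an $H^m$ solution of \eqref{system} on $[0,\ep]\times\Si$ with the initial values of section \ref{formal_section}. The unknowns standing for $\pa g$ are the derivatives of $g$, because this relation is propagated by \eqref{system_Y}. So $g\in H^{m+1}$.

Equations \eqref{transport} and \eqref{momentum} hold. Hence $T$ is the tensor \eqref{T}, and the conservation laws are satisfied. By \eqref{constraints} and section \ref{reduced_section}, Einstein's equations hold as well. The slices $\{t\}\times\Si$ are compact and spacelike, so the development is globally hyperbolic. \qed

\section{Proof of Theorem \ref{illposed}.\label{illposed_section}}

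\subsection{The equations near the Friedmann solution.}
We use the wave gauge defined by \eqref{FLRW}. Let $\hat U=\hat U(t)$ be the corresponding solution of \eqref{system}, for $|t|$ so small that its values are admissible. Write $W=U-\hat U=(y,w,z)$, $x=x^1$, and $\bar p=p-\Pi$. The symbol $\pb$ stands for the derivatives $\pa_1,\pa_2,\pa_3$, and $\Delta$ is the flat Laplacian.

In \eqref{difference} we eliminate $z$, and we compute the second-order term from \eqref{stress} and \eqref{momentum_frame}. This gives
\begin{subequations}\label{Lame}
\begin{gather}
\cA^\al(t)\pa_\al y=\cB(y,w,\pb w),\label{Lame_y}\\
\pa_tw-\nu_1\Delta w-(\nu_2-\nu_1)\pb(\pb\cdot w)=E^k(t)\pa_ky+\cB(y,w,\pb w).\label{Lame_w}
\end{gather}
\end{subequations}
Here $\cB$ denotes linear expressions whose coefficients are bounded in $C^2$ in terms of $\|U\|_{C^4}$. The functions
\[
\nu_1=\frac{\eta}{a^2(\varrho+\bar p)},\qquad
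\nu_2=\frac{\frac43\eta+\zeta(1-b\Theta)^{-2}}{a^2(\varrho+\bar p)}
\]
are evaluated on the background. They are positive and depend only on $t$.

Put $\|f\|_{(\sigma)}=\sup_I\|\pa^If\|_{L^\infty}/I!^\sigma$. All bump functions below are chosen with $\|\psi\|_{(\sigma)}<\infty$ for every $\sigma>1$, which is possible by the Denjoy-Carleman theorem. If $f_j$ are such functions and $\|f_j\|_{(1+1/j)}\leq2^{-j}$, then $\sum_{j\geq j_0}f_j$ lies in every Gevrey class of index $\sigma>1$, and tends to zero in $C^\infty$ as $j_0\to\infty$.

\subsection{Proof of (i).}
\emph{Step 1: the data.} Fix a small $\be>0$, and let
\[
\rho=t+\be\sin x,\qquad \Si=\{\rho=0\}.
\]
We keep the data $g_0,\sk,s_0,r_0$ induced on $\Si$ by \eqref{FLRW}, and change only the velocity.

Let $x_j=2^{-j}$ and $\de_j=x_j/10$. Let $\psi_j(x)$ be a bump supported in $|x-x_j|\leq2\de_j$ and equal to $1$ on $|x-x_j|\leq\de_j$. On $\Si$ we prescribe
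\[
v=\al\,dx^3,\qquad \al=\sum_{j\geq j_0}\ep_j\psi_j(x)\cos(\ell_jx^2),\qquad \ep_j=e^{-\ell_j/\log\ell_j}.
\]
The integers $\ell_j$ are chosen so large that $\log\ell_j\geq\de_j^{-3}$, and that the $j$-th term has $\|\cdot\|_{(1+1/j)}\leq2^{-j}$. This is possible because $\|\cos(\ell x^2)\|_{(\sigma)}\leq e^{\sigma\ell^{1/\sigma}}$. The data have the stated regularity, and they are close to $\hat\cI$ if $\be$ is small and $j_0$ is large.

Let $n$ be the unit normal to $\Si$, and let $\hat T$ be the stress-energy tensor of \eqref{FLRW}. Since $g_0$ and $\sk$ are unchanged, the constraints say that $T(n,\cdot)=\hat T(n,\cdot)$. The vector $u$ is a combination of $\pa_t$ and $\pa_3$, and $\hat T(n,\pa_3)=g(n,\pa_3)=0$. So
\[
\hat T(n,u)=-\varrho\,g(n,u)=T(n,u),
\]
and one constraint holds identically.

The other three prescribe $\xi_kh^{kl}S(X_l,X_i)$, where $\xi_k=X_k\rho$. Note that $\xi\neq0$ near $x=0$. The vector $X_k-\xi_k\pa_t$ is tangent to $\Si$. So, by \eqref{K_frame}, the unknown $\pa_tv$ enters $K$ through the symmetrization of $N\xi\otimes\pa_tv$. By Lemma \ref{monotone} and the implicit function theorem, these three constraints have a solution $\pa_tv$ near $x=0$. It is a smooth function of $(x,\al,d\al)$ that vanishes when $\al=d\al=0$. Away from the support of $\al$ we take $\pa_tv=0$. Thus we have an initial data set.

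\medskip
\emph{Step 2: the derivatives on $\Si$.} Suppose that a development exists. We put it in wave gauge so that $Y=\hat Y$ on $\Si$. Then $U\in C^{14}$ on $\{0\leq\rho\leq\rho_0\}$ for some $\rho_0>0$. Constants may depend on $\be$ and on this solution, but not on $j$.

At $x=\pi/2$ the velocity is normal to $\Si$. So $K$ is determined there by the data, and $b\Theta<1$. Since $b\Theta$ never equals $1$, we have $b\Theta<1$ on all of $\Si$. By Lemma \ref{monotone}, $-S$ is strictly monotone on the convex set $\{K:b\Theta<1\}$. Two solutions $K,\tilde K$ of the constraints satisfy $\langle S-\tilde S,K-\tilde K\rangle=0$, so they coincide. Hence $\pa_tv$ is the function found in Step 1.

We now take $j$ large and drop the index from $\de_j,\ell_j,\ep_j$. By section \ref{char_section},
\begin{gather}
|\pa^IW|\leq\ell^C\ep\qquad\text{on }\Si\cap\{|x-x_j|\leq\de\},\quad|I|\leq3 .
\label{jets}
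\end{gather}
We need a better bound for one derivative. On $\Si$ we have $\xi=(\be\cos x,0,\al)$, the matrix $h$ is diagonal, and $\hat T(n,X_3)=O(|\al|)$. So the constraint $T(n,X_3)=\hat T(n,X_3)$ gives $K(X_1,X_3)=O(|\al|)$. Also $v_1=0$ on $\Si$, so $P_{13}=\pa_1w_3$ and $P_{31}=\al\,\pa_tw_1$. Thus \eqref{K_frame} yields
\begin{gather}
w_3=\ep\cos(\ell x^2),\qquad|\pa_1w_3|\leq C\ep\qquad\text{on }\Si\cap\{|x-x_j|\leq\de\}.
\label{Robin}
\end{gather}

\medskip
\emph{Step 3: $W$ is small near $\Si$.} Set
\[
\varphi=\rho+(x-x_j)^2,\qquad \Phi=\varphi-\tfrac\la2\varphi^2,\qquad
\mathcal O=\{\rho\geq0,\ \varphi\leq\de^2\}.
\]
The constant $\la$ will be fixed, large and independent of $j$. Until then, the constants $c$ and $C$ in front of norms do not depend on $\la$. For large $j$ we have on $\mathcal O$
\[
0.99\,\varphi\leq\Phi\leq\varphi,\qquad \tfrac\be4\leq\Phi_x\leq2\be,\qquad \tfrac12\leq\Phi_t\leq1,\qquad -\Phi_{xx}\geq c\la .
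\]
Since $\be$ is small, we also have $\cA^\al(t)\pa_\al\Phi\geq c$.

Let $\chi$ be a cutoff function of $\varphi/\de^2$, equal to $1$ for $\varphi\leq0.95\,\de^2$ and to $0$ near $\varphi=\de^2$. Define $\tau$ by $e^{-0.94\,\tau\de^2}=\ep$. Then $\tau\leq\ell$, and $\tau\to\infty$ as $j\to\infty$. Put
\[
|f|_k=\sum_{|I|\leq k}\|\chi e^{-\tau\Phi}\pb^If\|_{L^2(\mathcal O)},\qquad Q=|y|_2+|w|_2 .
\]
Let $\cE$ denote any quantity bounded by $\ell^C\ep$. Boundary terms on $\Si$ are of this size by \eqref{jets}. So are terms containing a derivative of $\chi$, because $e^{-\tau\Phi}\leq\ep$ on their support.

Apply $\pb^I$ to \eqref{Lame_y}, for $|I|\leq2$. Multiply by $\chi^2e^{-2\tau\Phi}\pb^Iy$ and integrate by parts. We find
\begin{gather}
\tau|y|_2\leq C(|y|_2+|w|_3)+\cE .
\label{y_bound}
\end{gather}
The divergence of \eqref{Lame_w} gives $|(\pa_t-\nu_2\Delta)\pb\cdot w|_0\leq CQ$. By Lemma \ref{Carleman}, applied to $\chi\,\pb\cdot w$,
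\[
|\pb\cdot w|_2\leq C(\tau/\la)^{1/2}Q+\cE .
\]
Next, \eqref{Lame_w} gives $|(\pa_t-\nu_1\Delta)w|_1\leq C(|\pb\cdot w|_2+Q)$. By the same lemma, applied to $\chi w$ and $\chi\pb w$,
\[
|w|_3+\tau|w|_2\leq C(\tau/\la)Q+\cE .
\]
Together with \eqref{y_bound}, this yields $\tau Q\leq C(1+\tau/\la)Q+\cE$. Fixing $\la$ large, we get $Q\leq\cE$. Since $|z|\leq C(|w|+|\pb w|)$, it follows that
\[
\|W\|_{L^2(\mathcal O\cap\{\varphi\leq0.05\,\de^2\})}\leq\ell^C\ep^{0.94}.
\]

Write $\Si$ as $\{x=X(t)\}$ near $x=0$, and define $t_j$ by $X(t_j)=x_j$. Let $d=x-X(t)$ and $\de'=\de^2/100$. For large $j$, the box
\[
\mathcal R=\{|t-t_j|\leq\de',\ 0\leq d\leq\de'\}
\]
lies in $\mathcal O\cap\{\varphi\leq0.05\,\de^2\}$. On $\mathcal R$ we have the interpolation inequality
\[
\|W\|_{C^2}\leq C\de^{-C}\|W\|_{L^2}^{3/4}\|W\|_{C^{14}}^{1/4}.
\]
Since $\frac34\cdot0.94>\frac23$, we obtain for large $j$
\begin{gather}
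\|W\|_{C^2(\mathcal R)}\leq\ep^{2/3}.
\label{Holder}
\end{gather}

\medskip
\emph{Step 4: a scalar equation.} Let $\omega$ be the antisymmetric part of $\pi_\al^\nu\pi_\be^\mu\nabla_\nu u_\mu$. Einstein's equations give $R_{\al\be}u^\al X_i^\be=0$. So the Ricci identity for $u$ reads
\[
\dive K=D\Theta+\dive\omega-2\omega(\cdot,\dot u).
\]
Insert this in \eqref{momentum}. Writing $\equiv$ for equality up to $O(\|W\|_{C^2}^2)$, we get
\[
(\varrho+\bar p)\dot u+D\bar p-\tfrac43\eta D\Theta-2\eta\dive\omega\equiv0 .
\]
We evaluate this on $X_3=\pa_3+w_3\pa_t$, using
\[
\dot u^\flat(X_3)\equiv\pa_tw_3+\pa_3\log N,\qquad
2(\dive\omega)(X_3)\equiv a^{-2}(\Delta w_3-\pa_3\,\pb\cdot w).
\]
The result is $\pa_tw_3\equiv\nu_1\Delta w_3+\nu_0(t)w_3+\pa_3(\cdots)$, for a smooth function $\nu_0$. Now define
\[
\phi(t,x)=\frac1{2\pi^2}\int_{\TT^2}w_3\cos(\ell x^2)\,dx^2dx^3,\qquad
L=\pa_t-\nu_1\pa_x^2+\nu_1\ell^2-\nu_0 .
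\]
By \eqref{Holder} and \eqref{Robin},
\begin{gather*}
|L\phi|\leq C\ep^{4/3},\qquad|\phi|+|\phi_{xx}|\leq C\ep^{2/3}\qquad\text{on }\mathcal R,\\
\phi=\ep,\qquad|\phi_x|\leq C\ep\qquad\text{on }\{d=0\}.
\end{gather*}

\medskip
\emph{Step 5: the contradiction.} Consider the barrier
\[
\bar\phi=\ep e^{-\ell d/2}+C\ep^{2/3}\big(e^{-\ell(\de'-d)/2}+e^{-\ell(t-t_j+\de')}\big)+\ep^{4/3}.
\]
For large $\ell$, each of the three exponentials is a supersolution of $L$, and $L\ep^{4/3}\geq c\ell^2\ep^{4/3}$. Also $\bar\phi\geq\phi$ on the parabolic boundary of $\mathcal R$. So $\phi\leq\bar\phi$ by the maximum principle.

We evaluate at $t=t_j$ and $d=\ep^{1/3}$. Since $\log\ell\geq\de^{-3}$, we have $e^{-\ell\de'/4}\leq\ep$. As $\ell\ep^{1/3}\to0$, this gives
\[
\phi\leq\ep-\tfrac14\ell\ep^{4/3}+C\ep^{4/3}.
\]
On the other hand, Taylor's formula from $d=0$ gives $\phi\geq\ep-C\ep^{4/3}$ at the same point. Hence $\ell_j\leq C$ for all large $j$, which is false. \qed

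\subsection{Proof of (ii).}
Let $H=a'(0)$. Let $\bar p_r$ be the derivative of $\bar p$ in $r$, at fixed $s$ and $K$, evaluated on $\hat\cI$. For a small function $\psi(x)$ we define data $\cI[\psi]$, with $\sv=0$ and $s_0$ unchanged, as follows.
\begin{itemize}
\item If $\bar p_r=0$, take $g_0$ flat, $\sk=Hg_0+\psi\,(dx^1)^2$, and $\varrho=3H^2+2H\psi$.
\item If $\bar p_r\neq0$, take $g_0=(dx^1)^2+e^{2\psi}((dx^2)^2+(dx^3)^2)$, $\sk=Hg_0$, and $\varrho=3H^2-2\psi''-3(\psi')^2$.
\end{itemize}
In both cases $\varrho$ determines $r_0$, since $F>0$. The constraints \eqref{constraints} hold, and the data are admissible.

To first order in $\psi$, the change in $S(X_1,X_1)$ is $-(\frac43\eta+\zeta(1-b\Theta)^{-2})\psi$ in the first case, and $-2\bar p_r\psi''/F$ in the second. The change in $Y$ involves no derivative of $\psi$ in the first case, and at most two in the second.

\begin{lemma}\label{nocompact}
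Let $I\subset(0,1)$ be a closed interval, and let $\psi\geq0$ be a non-zero smooth function supported in its interior. Fix $\Lambda>0$ and a small $T>0$. If $\al>0$ is small enough, then \eqref{system} has no solution on $[0,T]\times I\times\TT^2$ with all of the following properties: its data are those of $\cI[\al\psi]$; it takes values in a fixed small neighborhood of $\hat U$; $\|U\|_{C^2}\leq\Lambda$; and $U=\hat U$ near $[0,T]\times\pa I\times\TT^2$.
\end{lemma}

\begin{proof}
Suppose that there are such solutions for a sequence $\al\to0$, and extend them by $\hat U$. Lemma \ref{energy} gives $\|W\|_{L^2}\leq C\al$, so $\|W\|_{C^1}\to0$ by interpolation. The terms of \eqref{system} that are nonlinear in $W$ are $O(|W|\,\|W\|_{C^1})$. Hence a subsequence of $W/\al$ converges weakly in $L^2$ to a solution $(y,w,z)$ of the linearized problem. It is supported in $x\in I$. After averaging, we may assume that it does not depend on $x^2$ and $x^3$.

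Let $q_i$ be the linearization of $S(X_1,X_i)$. For $\ell$ large, put $\tilde f(t)=\int e^{\ell x}f(t,x)\,dx$. From \eqref{stress}, \eqref{momentum_frame} and \eqref{system_Y},
\begin{gather*}
\tilde q=\ell\,a^2(\varrho+\bar p)\,\nu\,\tilde w+O(|\tilde y|+|\tilde w|),\qquad \nu=\operatorname{diag}(\nu_2,\nu_1,\nu_1),\\
a^2(\varrho+\bar p)\,\tilde w'=\ell\tilde q+O(|\tilde y|+\ell|\tilde w|),\qquad
\tilde y'=O(\ell|\tilde y|+\ell|\tilde w|).
\end{gather*}
In the first line, the remainder is a linear expression with smooth coefficients depending only on $t$. That line gives $\ell|\tilde w|\leq C(|\tilde q|+|\tilde y|)$. Differentiating it, we find
\[
\tilde q'=\ell^2\nu\tilde q+O(\ell|\tilde q|+\ell|\tilde y|),\qquad \tilde y'=O(\ell|\tilde q|+\ell|\tilde y|).
\]

By the choice of $\cI[\psi]$, we have $|\tilde q(0)|\geq c$ and $2|\tilde y(0)|\leq C_0|\tilde q(0)|$, with constants independent of $\ell$. Let $G=C_0^2|\tilde q|^2-|\tilde y|^2$. For large $\ell$, we have $G'\geq c\ell^2G$ as long as $G>0$. Therefore $|\tilde q(t)|^2\geq ce^{c\ell^2t}$ on $[0,T]$. But $q\in L^2$ is supported in $I$, so $\int_0^T|\tilde q|^2\,dt\leq Ce^{2\ell}$. This is a contradiction for large $\ell$.
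\end{proof}

Now let $I_j=[2^{-j},\frac32\,2^{-j}]$ and $T_j=2^{-j}/20$. Let $\psi_j\geq0$ be a non-zero bump supported in the middle third of $I_j$. Choose $\al_j>0$ so small that Lemma \ref{nocompact} applies with $(I_j,\psi_j,T_j)$ and $\Lambda=j$, and that $\|\al_j\psi_j\|_{(1+1/j)}\leq2^{-j}$. We take the data $\cI[\psi]$ with $\psi=\sum_{j\geq j_0}\al_j\psi_j$, and we let $\cU$ be the complement of the support of $\psi$.

Suppose that some development agrees with \eqref{FLRW} over $\cU$, and put it in wave gauge. The embedding of $D_g(\cU)$ is an isometry, and hence a wave map. It has the same Cauchy data on $\cU$ as the map that defines the gauge, so the two maps coincide. Thus $U=\hat U$ on $D_g(\cU)$, near $\Si$.

Near $\Si$ the coordinate speed of light is less than $2$. So for large $j$ this region contains a neighborhood of $[0,T_j]\times\pa I_j\times\TT^2$. For large $j$, the restriction of $U$ to $[0,T_j]\times I_j\times\TT^2$ is also uniformly close to $\hat U$, and has $C^2$ norm at most $j$. This contradicts the choice of $\al_j$. \qed

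\subsection{Proof of (iii).}
Apply (ii) to the data of \eqref{FLRW} at a small time $t_1>0$. Theorem \ref{existence}, with $m=23$ and with $\hat g$ as reference metric, gives a $C^{20}$ development of the perturbed data. By Lemma \ref{formal}, its Taylor coefficients along $\cU$ are those of \eqref{FLRW}.

We can therefore attach the interior of $D_g(\cU)$, together with $\cU$, to the region $\{0\leq t<t_1\}$ of \eqref{FLRW}. The result is a $C^{20}$ solution with Cauchy surface $\{t=0\}$. An embedding of it in \eqref{FLRW} that is the identity on $\{t=0\}$ would be the identity for $t<t_1$, and hence on $\cU$. This is excluded by (ii). \qed

\section{Comparison with the irrotational case.\label{irrotational_section}}

In this section we prove Theorem \ref{irrotational}.

\subsection{Vorticity is generated.}
Take $\sv=0$, $\sk=0$ and $s_0$ constant. Given $g_0$, define $r_0$ by $2\ccP(r_0,s_0)=R(g_0)$. These data are admissible. In any development, $K=0$ along $\Si$. So $\nabla_\mu C^\mu=0$ there, and \eqref{momentum} gives $F\dot u=-DF$, which means that $\Om=0$ along $\Si$.

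Suppose that $u^\flat\wedge du^\flat=0$ near a point of $\Si$. By Frobenius' theorem we can write, near that point,
\[
g=-N^2dt^2+h,\qquad u=N^{-1}\pa_t,\qquad \Si=\{t=0\}.
\]
Let $d$ be the differential on the slices, and put $\mathsf S=p\pi-S$. Since $dp=r\,dF-r\theta\,ds$, equation \eqref{momentum} becomes
\begin{gather}
rF\,d\log(NF)=r\theta\,ds+N^{-1}\dive(N\mathsf S).
\label{lapse}
\end{gather}
Thus $NF$ is constant at $t=0$, and we normalize it to be $1$ there.

Write $K=tK_1+O(t^2)$ and $\Theta_1=\tr K_1$. Then $s=s_0+O(t^3)$ by \eqref{transport}, and
\[
N\mathsf S=t\big(2\vartheta K_1+\kappa(1-c_s^2)\Theta_1h\big)+O(t^2).
\]
The momentum constraint on the slices gives $\dive K_1=d\Theta_1$. Differentiating \eqref{lapse} at $t=0$, we obtain
\[
d\,\pa_t\log(NF)=r^{-1}\,d\big[(2\vartheta+\kappa(1-c_s^2))\Theta_1\big].
\]
On $\Si$, every thermodynamic quantity is a function of $r$. So the exterior derivative of this identity yields $dr\wedge d\Theta_1=0$. Raychaudhuri's equation gives $\Theta_1=\Delta_{g_0}N-\frac12N(\varrho+3p)$. We conclude that
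\begin{gather}
dN\wedge d\Delta_{g_0}N=0\quad\text{near the point, where } N=1/F(r_0,s_0).
\label{obstruction}
\end{gather}

It remains to violate \eqref{obstruction}. Let $g_*$ be a round metric on $S^3$ whose scalar curvature $R_*$ is twice a value of $\ccP$. Let $\mathsf Y_2=x_1x_2$ and $\mathsf Y_3=x_1x_3x_4$. These are spherical harmonics, with eigenvalues $8R_*/6$ and $15R_*/6$ for $-\Delta_{g_*}$. For $g_0=(1+\al(\mathsf Y_2+\mathsf Y_3))g_*$ we have
\[
R(g_0)=R_*+\tfrac16\al R_*(10\mathsf Y_2+24\mathsf Y_3)+O(\al^2).
\]
Since $F_r>0$, $N$ is a function of $R(g_0)$ with non-zero derivative. Hence
\[
dN\wedge d\Delta_{g_0}N=c'\al^2\,d\mathsf Y_2\wedge d\mathsf Y_3+O(\al^3),\qquad c'\neq0 .
\]
For small $\al\neq0$, this does not vanish at $(\frac12,\frac12,\frac12,\frac12)$. This proves (i).

\subsection{Uniqueness.}
In an irrotational development $C^\flat$ is closed, and it pulls back to zero on $\Si$ because $\sv=0$. So $C^\flat=-dt$ on a collar of $\Si$, for a function $t$ vanishing on $\Si$. We use this $t$ as the time coordinate, with zero shift, and we use the metric of this development as $\hat g$. We obtain a solution $U_0$ of \eqref{system} with $v\equiv0$.

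Any other development can be put in the same wave gauge, with the same initial values of $Y$ and $v$. Only a few derivatives of $\hat g$ are needed for this. By Lemma \ref{energy}, it coincides with $U_0$ near $\Si$. This proves (ii).

\subsection{The domain of dependence.}
For an incompressible irrotational solution, $Z=\nabla C^\flat$ is symmetric and trace-free, and $\Box C_\al=R_{\al\be}C^\be$. Commuting derivatives and using the contracted Bianchi identity, we get
\[
\Box Z=\mathrm{Riem}*Z+\nabla\mathrm{Ric}*C ,
\]
where $*$ denotes sums of contractions. Since $F^2=-C^\al C_\al$ and $F_r>0$, the tensor $T$, and with it the Ricci tensor, is a function of $(g,C,Z,s)$. In wave gauge we therefore have
\begin{align*}
g^{\mu\nu}\pa_\mu\pa_\nu g&=B(g,\pa g,C,Z,s),\\
g^{\mu\nu}\pa_\mu\pa_\nu Z&=B(g,\pa g,\pa^2g,C,Z,\pa Z,s,\pa s),\\
u^\mu\pa_\mu(C,s)&=B(g,\pa g,C,Z,s).
\end{align*}

The Cauchy data for this system are determined locally by $\cI$. Indeed, $\cI$ gives $C$ and its tangential derivatives. Symmetry and the vanishing of the trace then give $Z$, and the first equation gives $\pa^2g$. For $X$ tangent to $\Si$, the Ricci identity expresses $(\nabla_nZ)(X,\cdot)$ through $(\nabla_XZ)(n,\cdot)$ and curvature. The remaining component of $\nabla_nZ$ follows from the trace.

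Now subtract the equations for two solutions. The standard energy estimates for wave equations, and for transport along a timelike vector field, close on lens-shaped domains. They control the difference of $g$ in $H^2$ and that of $(C,Z,s)$ in $H^1$, time derivatives included. So the two solutions coincide on $D_g(\cU)$, near $\Si$. This proves (iii). \qed

\appendix

\section{A Carleman inequality.}

The following estimate is of a standard type. We give the proof because the dependence on $\la$ is essential in section \ref{illposed_section}, whose notation we keep. Norms are those of $L^2(\{\rho\geq0\})$.

\begin{lemma}\label{Carleman}
Let $\nu(t)>0$ be smooth, and let $\la\geq1$. Let $\Phi(t,x)$ be a smooth function that satisfies, on $\mathcal O$,
\[
\Phi\geq0,\qquad c_0\leq\Phi_x\leq C_0,\qquad|\Phi_t|\leq C_0,\qquad-\Phi_{xx}\geq c_0\la,\qquad\|\Phi\|_{C^4}\leq C_1 .
\]
Let $f$ be a $C^3$ function on $\{\rho\geq0\}$, supported in $\mathcal O$, and put $\mathsf m=\sup_\Si\sum_{|I|\leq2}|\pa^If|$. Then, for $\tau\geq\tau_0(\la,C_1)$,
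\[
\sum_{|I|\leq2}\tau^{2-|I|}\|e^{-\tau\Phi}\pb^If\|\leq C(\tau/\la)^{1/2}\|e^{-\tau\Phi}(\pa_t-\nu\Delta)f\|+C\tau^3\mathsf m,
\]
where $C$ does not depend on $\la$, $C_1$ or $\tau$.
\end{lemma}

\begin{proof}
After a change of the time variable, we may assume that $\nu=1$. Put $G=e^{-\tau\Phi}f$. Then
\begin{gather*}
e^{-\tau\Phi}(\pa_t-\Delta)f=(L_1+L_2+\tau\Phi_t)G,\\
L_1=-\Delta-\tau^2\Phi_x^2,\qquad L_2=\pa_t-2\tau\Phi_x\pa_x-\tau\Phi_{xx}.
\end{gather*}
The operator $L_1$ is formally symmetric, and $L_2$ is formally antisymmetric. Up to boundary terms, which are $O(\tau^4\mathsf m^2)$, integration by parts gives
\begin{align*}
2\int L_1G\,L_2G&=\int G\,[L_1,L_2]G\\
&=\int-4\tau\Phi_{xx}G_x^2+\big(-4\tau^3\Phi_x^2\Phi_{xx}+2\tau^2\Phi_x\Phi_{xt}+\tau\Phi_{xxxx}\big)G^2 .
\end{align*}
For large $\tau$ this is at least $c\la\tau^3\|G\|^2$, which also absorbs the contribution of $\tau\Phi_tG$. Hence
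\[
\|L_1G\|^2+\la\tau^3\|G\|^2\leq C\|e^{-\tau\Phi}(\pa_t-\Delta)f\|^2+C\tau^4\mathsf m^2 .
\]
Since $\|\Delta G\|\leq\|L_1G\|+C\tau^2\|G\|$, the right side of the stated inequality bounds $\|\Delta G\|+\tau^2\|G\|$. By integration by parts in the spatial variables, it also bounds $\|\pb^2G\|+\tau\|\pb G\|$. The lemma follows on writing $f=e^{\tau\Phi}G$.
\end{proof}

\end{document}
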